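\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ub}{\underline{\mathfrak b}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ad}{\operatorname{Ad}}
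\newcommand{\gr}{\operatorname{gr}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step (#1):}}
\newcommand{\case}[1]{\smallskip\noindent\textbf{Case (#1):}}

\title{Cohomology of line bundles on Kac-Moody Schubert varieties: vanishing without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove upper and lower bounds for the degrees in which a line bundle on a Kac-Moody Schubert variety has cohomology. Each bound holds on a whole open Weyl chamber, ordinary or $\rho$-shifted, and is optimal there. In finite type the bounds hold on the walls too. We also prove three conjectures of Kannan on the topmost and the least cohomology modules.
\end{abstract}

\section{Introduction}

This paper concerns the range of degrees in which a line bundle on a Schubert variety can have cohomology, when its weight is neither dominant nor generic.

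We begin with the notation. We work over $\C$. Let $\g=\n\oplus\h\oplus\n^+$ be a symmetrizable Kac-Moody algebra, and let $G$ be the associated minimal Kac-Moody group, with maximal torus $T$ and Weyl group $W$. The Borel subgroup $B$ has Lie algebra $\bb=\h\oplus\n$ and corresponds to the \emph{negative} roots. A weight is a character of $T$, and $\langle\lambda,\beta\rangle$ is its value on the coroot of a real root $\beta$. A weight is regular dominant if $\langle\lambda,\alpha\rangle>0$ for all simple $\alpha$. Fix a weight $\rho$ with $\langle\rho,\alpha\rangle=1$ for all simple $\alpha$, and put $w\cdot\lambda=w(\lambda+\rho)-\rho$. We write $\Delta(\lambda)$ and $V(\lambda)$ for the Verma module and the simple module of highest weight $\lambda$ with respect to $\n^+$.

Let $X(w)\subset G/B$ be the Schubert variety of $w\in W$, of dimension $l(w)$. The line bundle $\cL_\lambda=G\times^B\C_\lambda$ is globally generated for dominant $\lambda$. We abbreviate $H^i(X(w),\cL_\lambda)$ to $H^i(w,\lambda)$. Let $R^+(w)=\{\beta>0:w(\beta)<0\}$. For $w,\phi\in W$, Kannan \cite{K} defines the relative lengths
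\begin{align*}
l^+(w,\phi)&=\max\{l(\tau):\tau\le w,\ R^+(\tau)\subset R^+(\phi)\},\\
l^-(w,\phi)&=\max\{l(\tau):\tau\le w,\ R^+(\tau)\cap R^+(\phi)=\emptyset\}.
\end{align*}
Each maximum is attained at a single element, written $\tau^\pm(w,\phi)$.

For finite dimensional $G$ and generic $\lambda$, the modules $H^i(w,\lambda)$ were studied by Joseph \cite{Jo} and by Balaji, Kannan and Subrahmanyam \cite{BKS}. The closest earlier result is \cite[Theorem 5.8]{K}. Suppose that $\phi\cdot\lambda$ is dominant, and let $c$ be the maximum of $\langle\phi(\alpha),\gamma\rangle$ over simple roots $\alpha,\gamma$. That theorem gives $H^{l^+(w,\phi)}(w,\lambda)\ne0$, and it gives vanishing in two ranges:
\begin{itemize}
\item for $i>l^+(w,\phi)$, if $G$ is finite dimensional, with longest element $w_0$, and $\langle\phi\cdot\lambda,\gamma\rangle>c\,l(w_0\phi)$ for all simple $\gamma$;
\item for $i<l(w)-l^-(w,\phi)$, if $\langle\phi\cdot\lambda,\gamma\rangle>c\,l(\phi)$ for all simple $\gamma$.
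\end{itemize}
It gives non vanishing in degree $l(w)-l^-(w,\phi)$ only after a twist by the boundary divisor. In \cite[Remarks 5.10--5.12]{K}, Kannan conjectures three statements for generic weights: the first vanishing holds for infinite dimensional $G$, the twist is unnecessary, and the topmost module is cyclic. Later, Pasquier \cite{Pa} obtained vanishing criteria for arbitrary line bundles by toric degeneration. His criteria depend on a reduced expression of $w$.

The proofs of vanishing in \cite{K} move the weight by a root at each step, and therefore need room inside the chamber. We keep the weight fixed. We realize the line bundle as Lie algebra homology of the family of Borel subalgebras over $X(w)$, and combine the Kawamata-Viehweg theorem with complexes of Verma modules. It turns out that the upper bound is governed by the chamber of $\lambda$, and the lower bound by the chamber of $\lambda+\rho$.

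The paper is arranged as follows. Section 2 collects known results, and Section 3 contains the Lemmas on the family of Borel subalgebras.

In Section 4 we prove the main result. Its first part contains the first conjecture.

\begin{mainthm}\label{A}
Let $w,\phi\in W$ and let $\lambda$ be a weight.
\begin{enumerate}
\item If $\phi(\lambda)$ is regular dominant, then $H^i(w,\lambda)=0$ for $i>l^+(w,\phi)$.
\item If $\phi(\lambda+\rho)$ is regular dominant, then $H^i(w,\lambda)=0$ for $i<l(w)-l^-(w,\phi)$.
\end{enumerate}
\end{mainthm}

In Section 5 we treat the walls, using a theorem of Davis and Vilonen \cite{DV}. In finite type this gives both bounds for every line bundle $\cL_\lambda$.

\begin{mainthm}\label{B}
If $G$ is finite dimensional, the word ``regular'' can be deleted from both parts of Theorem \ref{A}.
\end{mainthm}

In Section 6 we prove the other two conjectures. In particular, neither bound in Theorem \ref{A} can be improved, for any pair $(w,\phi)$. Part (1) below is \cite[Theorem 6.1]{K} with its genericity condition replaced by a chamber condition.

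\begin{mainthm}\label{C}
Let $w,\phi\in W$. There is an integer $N=N(w,\phi)$ such that the following hold.
\begin{enumerate}
\item If $\phi(\lambda)$ is regular dominant and $\phi\le w$, then $H^{l(\phi)}(G/B,\cL_\lambda)\to H^{l(\phi)}(w,\lambda)$ is onto.
\item If $\langle\phi(\lambda),\alpha\rangle\ge N$ for all simple $\alpha$, then $H^{l^+(w,\phi)}(w,\lambda)$ is generated as a $B$-module by one nonzero vector of weight $\tau^+(w,\phi)\cdot\lambda$.
\item Under the hypothesis of (2), $H^{l(w)-l^-(w,\phi)}(w,\lambda)\ne0$.
\end{enumerate}
\end{mainthm}

Section 7 gives examples. They show that the hypotheses of the two parts of Theorem \ref{A} cannot be interchanged, and that the non vanishing degrees need not form an interval, even for generic weights.

\section{Preliminaries}

For a simple root $\alpha$, let $P_\alpha\supset B$ be the minimal parabolic subgroup and $G_\alpha\supset T$ its Levi subgroup. Put $B_\alpha=B\cap G_\alpha$, and let $e_\alpha\in\n^+$ and $f_\alpha\in\n$ be the Chevalley generators.

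A reduced expression $w=s_{\alpha_1}\cdots s_{\alpha_n}$ gives the Bott-Samelson resolution $\pi:Z(w)\to X(w)$. We write its points as $[p_1,\dots,p_n]$ with $p_k\in G_{\alpha_k}$. If $v=s_{\alpha_2}\cdots s_{\alpha_n}$, then
\begin{equation}\label{ind}
Z(w)=G_{\alpha_1}\times^{B_{\alpha_1}}Z(v).
\end{equation}
We have $R\pi_*\cO_{Z(w)}=\cO_{X(w)}$. The canonical bundle of $Z(w)$ is $K\simeq\cL_{-\rho}(-D)$, where $D$ is the reduced preimage of the boundary $\partial X(w)=\bigcup_{u<w}X(u)$ \cite[Chapter 8]{Ku}. Let $\cI_w\subset\cO_{X(w)}$ be the ideal sheaf of $\partial X(w)$. The Grauert-Riemenschneider theorem gives $R\pi_*(K\otimes\cL_\rho)\simeq\cI_w$, so that
\begin{equation}\label{GR}
H^i(X(w),\cI_w\otimes\cL_\xi)\simeq H^i(Z(w),K\otimes\cL_{\xi+\rho}).
\end{equation}
This isomorphism is $B$-equivariant up to a character independent of $\xi$. Serre duality on $Z(w)$ gives an isomorphism of vector spaces
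\begin{equation}\label{SD}
H^i(w,\lambda)^*\simeq H^{l(w)-i}(X(w),\cI_w\otimes\cL_{-\lambda-\rho}).
\end{equation}

\begin{lemma}\label{filt}
Let $Y\subset X(w)$ be a reduced union of Schubert varieties, possibly empty. Its ideal sheaf $\cI_Y$ has a finite $B$-stable filtration whose quotients are sheaves $\cI_u$ with $u\le w$.
\end{lemma}
\begin{proof}
Enlarge $Y$ one cell at a time, passing from $Y$ to $Y'=Y\cup X(u)$ where $Y\cap X(u)=\partial X(u)$. This intersection is reduced, because Schubert varieties are compatibly Frobenius split (\cite{Ma}; see also \cite[proof of Proposition 5.3]{KS}). Hence $\cI_Y/\cI_{Y'}\simeq\cI_u$.
\end{proof}

The next Lemma is contained in \cite[Section 5.1]{K}. We include a short proof.

\begin{lemma}\label{comb}
Put $x=\phi^{-1}$. The set $\{ux:u\le w\}$ has least element $\tau^+(w,\phi)x$ and greatest element $\tau^-(w,\phi)x$. Their lengths are $l(x)-l^+(w,\phi)$ and $l(x)+l^-(w,\phi)$.
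\end{lemma}
\begin{proof}
When $w$ is replaced by $s_\alpha w>w$, the set $A=\{ux:u\le w\}$ is replaced by $A\cup s_\alpha A$. By the lifting property of the Bruhat order, a least element $y$ is replaced by $\min(y,s_\alpha y)$. By induction, $A$ has a least element $\tau x$, and $l(\tau x)=l(x)-l(\tau)$. In the same way it has a greatest element $\tau'x$, and $l(\tau'x)=l(x)+l(\tau')$. The formula $l(ux)=l(x)+l(u)-2|R^+(u)\cap R^+(\phi)|$ identifies $\tau$ and $\tau'$ with $\tau^\pm(w,\phi)$.
\end{proof}

\subsection*{Two complexes of Verma modules}

Let $\mu$ be dominant. The Bernstein-Gelfand-Gelfand resolution \cite[Section 9.2]{Ku} is an exact sequence
\begin{equation}\label{BGG}
\cdots\to C_1\to C_0\to V(\mu)\to0,\qquad C_j=\bigoplus_{l(z)=j}\Delta(z\cdot\mu).
\end{equation}
For $l(z')=l(z)+1$, the component of the differential from $z'$ to $z$ is nonzero exactly when $z<z'$.

By a theorem of Arkhipov and Soergel \cite{So}, the category of graded $\g$-modules with a finite Verma flag has a contravariant self-equivalence taking $\Delta(\kappa)$ to $\Delta(-\kappa-2\rho)$. Put $\mu^\dagger=-\mu-2\rho$. Applying the equivalence to $C_\bullet$, we obtain a complex
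\begin{equation}\label{dual}
C^0\to C^1\to\cdots,\qquad C^j=\bigoplus_{l(z)=j}\Delta(z\cdot\mu^\dagger),
\end{equation}
in which the component from $z$ to $z'$ is nonzero exactly when $z<z'$. We shall not need its exactness.

\section{Lemmas on the family of Borel subalgebras}

Fix $w$ with a reduced expression, and put $Z=Z(w)$. For $z=[p_1,\dots,p_n]$ let $\bb_z=\Ad(p_1\cdots p_n)\bb$. These subalgebras form a locally free subsheaf $\ub\subset\g\otimes\cO_Z$, possibly of infinite rank.

The first Lemma follows Griffiths' method for vanishing theorems \cite[Section 7.3]{La}. Its last step, from symmetric to exterior powers, was used on flag varieties by Broer \cite{Br}.

\begin{lemma}\label{LP}
We have $H^q(Z,K\otimes\cL_{2\rho}\otimes\Lambda^p\ub)=0$ for $q>p$. The space $F_p=H^p(Z,K\otimes\cL_{2\rho}\otimes\Lambda^p\ub)$ is finite dimensional.
\end{lemma}
\begin{proof}
We may assume that $w\ne1$.

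\step1 There are subspaces $\m\subset\m'$ of $\g$ such that $\dim\m'/\m<\infty$ and $\m\subset\bb_z\subset\m'$ for all $z$.

It is enough to find a finite set of roots outside of which the following holds for all $z$: if $\beta<0$ then $\g_\beta\subset\bb_z$, and if $\beta>0$ then $\bb_z$ projects to zero in $\g_\beta$. Now $\g$ is the direct sum of the finite dimensional $G_\alpha$-modules $\bigoplus_k\g_{\beta+k\alpha}$. Except for the one containing $\h$, each of them involves roots of a single sign. So we can use induction and \eqref{ind}: at each step we add $\pm\alpha_1$ to the finite set and close it under $\alpha_1$-strings.

We obtain an exact sequence of vector bundles of finite rank
\[
0\to\cE\to(\m'/\m)\otimes\cO_Z\to\cQ\to0,\qquad \cE_z=\bb_z/\m .
\]

\step2 We have $\det\cQ\simeq\cL_{2\rho}$.

Define $\cE^{(k)}$ and $\cL^{(k)}_\eta$ as we defined $\cE$ and $\cL_\eta$, but using $p_1\cdots p_k$ in place of $p_1\cdots p_n$. Put $\alpha=\alpha_k$. The bundle with fibres $\Ad(p_1\cdots p_k)\operatorname{Lie}(P_\alpha)/\m$ contains $\cE^{(k)}$ and $\cE^{(k-1)}$, with quotients $\cL_\alpha^{(k)}$ and $\cL_\alpha^{(k-1)}$. Also $\cL^{(k)}_{2\rho-\alpha}\simeq\cL^{(k-1)}_{2\rho-\alpha}$, since $2\rho-\alpha$ is a character of $P_\alpha$. Hence $\det\cE^{(k)}\otimes\cL_{2\rho}^{(k)}$ does not depend on $k$. It is trivial for $k=0$.

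\step3 We have $H^q(Z,K\otimes\cL_{2\rho}\otimes S^j\cQ)=0$ for $q>0$ and $j\ge0$.

A point of $\mathbb P(\cQ)$ consists of a point $z$ and a line of functionals on $\m'$ vanishing on $\bb_z$. The bundle $\cO(1)$ is pulled back under the morphism to projective space which forgets $z$. We show that one fibre of this morphism is a single point.

Let $\psi\in\g^*$ take the value $1$ on each $e_\alpha$, and vanish on $\bb$ and on the other positive root spaces. Let $g\in b\dot vB$ with $b\in B$ and $v\ne1$. Choose a simple $\alpha$ with $v^{-1}(\alpha)<0$. Then $\Ad(g)\bb$ contains $\Ad(b)e_\alpha\in\C^*e_\alpha+\bb$, on which $\psi$ is nonzero. So $\psi$ kills $\Ad(g)\bb$ only for $g\in B$. Since $\pi$ is an isomorphism over the open cell, $\psi\circ\Ad(\dot w^{-1})$ kills $\bb_z$ for exactly one $z\in Z$. This gives the required fibre.

Thus $\cO(1)$ is nef and big. Let $r$ be the rank of $\cQ$. By the Kawamata-Viehweg theorem, $K_{\mathbb P(\cQ)}(j+r)$ has no higher cohomology. Its derived direct image on $Z$ is $K\otimes\det\cQ\otimes S^j\cQ$, so Step (2) finishes the argument.

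\step4 The Koszul complex
\[
0\to\Lambda^p\cE\to\Lambda^p(\m'/\m)\otimes\cO_Z\to\Lambda^{p-1}(\m'/\m)\otimes\cQ\to\cdots\to S^p\cQ\to0
\]
is exact. By Step (3), $H^q(Z,K\otimes\cL_{2\rho}\otimes\Lambda^p\cE)=0$ for $q>p$. A complement to $\m$ in $\m'$ gives $\Lambda^p\ub\simeq\bigoplus_a\Lambda^a\m\otimes\Lambda^{p-a}\cE$. The vanishing follows, and only $a=0$ contributes to $F_p$.
\end{proof}

Now fix a weight $\nu$, viewed as a character of $\bb$, and transport it to a character $\nu_z$ of $\bb_z$. For a $\g$-module $M$, let $\cC_w(M)$ be the complex of sheaves
\[
\cdots\to\Lambda^2\ub\otimes M\to\ub\otimes M\to\cO_Z\otimes M,
\]
in degrees $\le0$, whose fibre at $z$ is the Chevalley-Eilenberg complex computing $H_*(\bb_z,M\otimes\C_{-\nu_z})$. This is a form of Beilinson-Bernstein localization \cite{BB}. For a bounded complex $M$ we take the total complex. All our modules will be sums of $T$-weight spaces, so $\cC_w(M)$ is $T$-equivariant. Put
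\[
\HH^i(M)=\HH^i(Z,K\otimes\cL_{2\rho}\otimes\cC_w(M)).
\]
Short exact sequences in $M$ give long exact sequences. Hypercohomology can be computed from a finite affine cover, so its spectral sequences converge.

\begin{cor}\label{right}
If $M$ is a $\g$-module, then $\HH^i(M)=0$ for $i>0$. Moreover, $\HH^0(M)$ has a finite filtration whose successive quotients are quotients of the spaces $F_p\otimes M$, $0\le p\le l(w)$.
\end{cor}
\begin{proof}
Apply Lemma \ref{LP} to the spectral sequence $E_1^{-p,q}=H^q(Z,K\otimes\cL_{2\rho}\otimes\Lambda^p\ub)\otimes M$.
\end{proof}

When $w=1$, the variety $Z$ is a point. As a $\bb$-module, $\Delta(\kappa)$ is induced from the $\h$-module $\C_\kappa$. Hence
\begin{equation}\label{point}
H^{-p}(\cC_1(\Delta(\kappa)))=H_p(\h,\C_{\kappa-\nu})=
\begin{cases}\Lambda^p\h&\text{if }\kappa=\nu,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{verma}
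If $\kappa\notin\{u\cdot\nu:u\le w\}$, then $\cC_w(\Delta(\kappa))$ is exact.
\end{lemma}
\begin{proof}
Say that a $\g$-module $M$ is \emph{$u$-acyclic} if $H_*(\Ad(\dot u)\bb,M\otimes\C_{-u(\nu)})=0$. If two terms of a short exact sequence are $u$-acyclic, so is the third.

\step1 The module $\Delta(\kappa)$ is $u$-acyclic unless $\kappa=u'\cdot\nu$ for some $u'\le u$.

For $u=1$ this is \eqref{point}. Let $u=s_\alpha v>v$. By induction, it suffices to show that $\Delta(\kappa)$ is $u$-acyclic whenever $\Delta(\kappa)$ and $\Delta(s_\alpha\cdot\kappa)$ are both $v$-acyclic.

Put $\mathfrak l=\operatorname{Lie}(G_\alpha)$, and let $I=U(\g)\otimes_{U(\mathfrak l+\n^+)}(-)$ be parabolic induction of $\mathfrak l$-modules. This functor is exact, and $\Delta(\kappa)=I(\delta(\kappa))$, where $\delta(\kappa)$ is the Verma module of $\mathfrak l$. Let $\delta'$ be the twist of $\delta(\kappa)$ by $\Ad(\dot s_\alpha)$. We must show that $I(\delta')$ is $v$-acyclic.

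Consider the localization $J=\delta(s_\alpha\cdot\kappa)[f_\alpha^{-1}]$. Since $s_\alpha v>v$, we have $f_\alpha\in\Ad(\dot v)\bb$. So the action of $f_\alpha$ on the Chevalley-Eilenberg complex of $I(J)$ is homotopic to zero. By the Poincar\'e-Birkhoff-Witt theorem, each term of this complex is the tensor product of $J$ and a space on which $f_\alpha$ is locally nilpotent. As $f_\alpha$ is bijective on $J$, it is bijective on each term. Hence $I(J)$ is $v$-acyclic, and so is $I(J/\delta(s_\alpha\cdot\kappa))$.

The modules $J/\delta(s_\alpha\cdot\kappa)$ and $\delta'$ both have the weights $s_\alpha(\kappa)+k\alpha$, $k\ge0$, each with multiplicity one. They therefore have the same composition factors. One factor is infinite dimensional. There is a second only if $\langle\kappa,\alpha\rangle\ge0$, and it is $\delta(\kappa)/\delta(s_\alpha\cdot\kappa)$, which induces to a $v$-acyclic module by hypothesis. It follows that the infinite dimensional factor also induces to a $v$-acyclic module. Hence so does $\delta'$.

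\step2 The variety $Z$ is a finite union of locally closed pieces on each of which $\pi(z)=h(z)\dot uB$. Here $u\le w$ is fixed, and $h$ is a product of morphisms into root subgroups of positive real roots.

We build $Z$ by adding letters on the right. Over such a piece $S$, the next $\mathbb P^1$-bundle is identified with $S\times P_\alpha/B$ by translation by $h(z)\dot u$. Choose $\beta\in\{\alpha,-\alpha\}$ with $u(\beta)>0$. The line $P_\alpha/B$ is the union of one $T$-fixed point and the orbit of the other under the root subgroup of $\beta$. This gives two pieces of the required form, with Weyl group elements $u$ and $us_\alpha$.

\step3 Positive real root subgroups act compatibly on $\g$ and on $\Delta(\kappa)$. So on each piece, $h$ identifies the restriction of $\cC_w(\Delta(\kappa))$ with a constant complex, which is exact by Step (1). Thus $\cC_w(\Delta(\kappa))$ is a complex of flat sheaves whose fibre at every scheme point is exact.

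Such a complex is exact (cf.\ \cite{Ne}). Indeed, let $C$ be its complex of sections over an affine open set $\operatorname{Spec}R$. Suppose that $\mathfrak a$ is maximal among the ideals for which $C/\mathfrak aC$ is not exact. For $a\notin\mathfrak a$, use the sequence $0\to R/(\mathfrak a:a)\to R/\mathfrak a\to R/(\mathfrak a,a)\to0$. It shows that $(\mathfrak a:a)=\mathfrak a$, and that $a$ is bijective on the cohomology of $C/\mathfrak aC$. So $\mathfrak a$ is prime and this cohomology equals that of the fibre at $\mathfrak a$, a contradiction.
\end{proof}

\begin{lemma}\label{line}
Let $M$ be a bounded complex of $\g$-modules such that the numbers $d_j=\dim H^j(\cC_1(M))$ are finite. Suppose that for each simple $\alpha$ there is a morphism $M\to M_\alpha$ of bounded complexes of $\g$-modules with the following properties:
\begin{enumerate}
\item $\operatorname{Lie}(G_\alpha)$ acts locally finitely on $M_\alpha$;
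\item $\cC_v(M)\to\cC_v(M_\alpha)$ is a quasi-isomorphism for every final segment $v$ of the reduced expression of $w$, including $w$ itself.
\end{enumerate}
Then $\mathcal H^j(\cC_w(M))\simeq\cL_\nu^{\oplus d_j}$ as $T$-equivariant sheaves.
\end{lemma}
\begin{proof}
We use induction on $l(w)$. A Lie algebra acts trivially on its own homology, so $T$ acts on $H^j(\cC_1(M))$ through $\nu$. This settles the case $w=1$.

Let $w=s_\alpha v$ as in \eqref{ind}. By (1), the complex $\cC_w(M_\alpha)$ is $G_\alpha$-equivariant. Its cohomology sheaves are therefore induced from the $B_\alpha$-equivariant sheaves $\mathcal H^j(\cC_v(M_\alpha))$ on $Z(v)$. By (2) and induction, the latter are $T$-equivariantly isomorphic to $\cL_\nu^{\oplus d_j}$. Since $Z(v)$ is projective and connected, they have the form $\cL_\nu\otimes E$, where $E$ is a $B_\alpha$-module on which $T$ acts trivially. Then $B_\alpha$ acts trivially on $E$. So the induced sheaf is $\cL_\nu^{\oplus d_j}$, and we conclude by (2).
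\end{proof}

In the situation of Lemma \ref{line}, suppose that $d_{j_0}=1$ and $d_j=0$ for $j>j_0$. Suppose also that $\cI_w\otimes\cL_{\nu+\rho}$ has no cohomology above degree $d$. The spectral sequence of the cohomology sheaves, together with \eqref{GR}, then gives
\begin{equation}\label{corner}
H^d(X(w),\cI_w\otimes\cL_{\nu+\rho})\simeq\HH^{d+j_0}(M).
\end{equation}

\section{Vanishing above the topmost and below the least index}

Both parts of Theorem \ref{A} come from the next Proposition. The two signs in it are to be read together.

\begin{prop}\label{main}
If $\pm\phi(\xi)$ is regular dominant, then $H^i(X(w),\cI_w\otimes\cL_\xi)=0$ for $i>l^\pm(w,\phi)$.
\end{prop}
\begin{proof}
Put $x=\phi^{-1}$ and $l^\pm=l^\pm(w,\phi)$. The weight $\mu=\pm\phi(\xi)-\rho$ is dominant. We apply Section 3 with $\nu=\xi-\rho$. We may suppose that $\cI_w\otimes\cL_\xi$ has some cohomology. Let $d$ be the largest degree in which it does.

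\case{$+$} Here $\nu=x\cdot\mu$. By \eqref{BGG} and \eqref{point}, $H^j(\cC_1(V(\mu)))=\Lambda^{-l(x)-j}\h$. Since $V(\mu)$ is integrable, Lemma \ref{line} applies with $M=M_\alpha=V(\mu)$, and \eqref{corner} holds with $j_0=-l(x)$.

The weights $z\cdot\mu$ are distinct. So Lemma \ref{verma} gives $\HH^*(\Delta(z\cdot\mu))=0$ unless $z=ux$ for some $u\le w$. By Lemma \ref{comb}, $\HH^*(C_j)=0$ for $j<m$, where $m=l(x)-l^+$. Break \eqref{BGG} into short exact sequences $0\to S_{j+1}\to C_j\to S_j\to0$, with $S_0=V(\mu)$. We obtain
\begin{equation}\label{shift}
H^d(X(w),\cI_w\otimes\cL_\xi)\simeq\HH^{d-l(x)}(S_0)\simeq\HH^{d-l^+}(S_m).
\end{equation}
Corollary \ref{right} forces $d\le l^+$.

\case{$-$} Here $\nu=x\cdot\mu^\dagger$. Write $\Delta_z=\Delta(z\cdot\mu^\dagger)$. Choose $k>l(x)+l(w)$, and let $M$ be the complex $C^0\to\cdots\to C^k$ cut from \eqref{dual}, with differential $\partial$. By \eqref{point}, $H^j(\cC_1(M))=\Lambda^{l(x)-j}\h$.

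We construct $M_\alpha$. Let $A^j\subset C^j$ be the sum of the $\Delta_z$ with $s_\alpha z>z$, and let $\bar A^j$ be the sum of the others. Suppose that $z<z'$, $l(z')=l(z)+1$, $s_\alpha z>z$ and $s_\alpha z'<z'$. The lifting property gives $z'=s_\alpha z$. So for $j<k$, the component $A^j\to\bar A^{j+1}$ of $\partial$ is a direct sum of nonzero maps $\Delta_z\to\Delta_{s_\alpha z}$. Each of these is injective, and sends the generator to a multiple of a power of $f_\alpha$ applied to the generator. Its cokernel is thus locally finite for $\operatorname{Lie}(G_\alpha)$.

Set $M_\alpha=M/(A+\partial A)$. Its terms are sums of these cokernels. The subcomplex $A+\partial A$ is the direct sum of the exact complexes $A^j\to\partial A^j$ for $j<k$, and of $A^k$ placed in degree $k$. By Lemma \ref{verma} and the choice of $k$, the complex $\cC_v(A^k)$ is exact for all $v\le w$. So Lemma \ref{line} applies, and \eqref{corner} gives $\HH^{d+l(x)}(M)\ne0$.

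On the other hand, $\HH^*(C^j)=0$ for $j>l(x)+l^-$, by Lemmas \ref{verma} and \ref{comb}. Corollary \ref{right} gives $\HH^i(C^j)=0$ for $i>0$ and every $j$. Hence $\HH^i(M)=0$ for $i>l(x)+l^-$, and so $d\le l^-$.
\end{proof}

\begin{cor}\label{ideal}
Let $\pm\phi(\xi)$ be regular dominant, and let $Y\subset X(w)$ be a reduced union of Schubert varieties, possibly empty. Then $H^i(X(w),\cI_Y\otimes\cL_\xi)=0$ for $i>l^\pm(w,\phi)$.
\end{cor}
\begin{proof}
Combine Lemma \ref{filt} and Proposition \ref{main}, noting that $l^\pm(u,\phi)\le l^\pm(w,\phi)$ for $u\le w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For (1), use Corollary \ref{ideal} with the sign $+$, with $\xi=\lambda$ and $Y=\emptyset$. For (2), use Proposition \ref{main} with the sign $-$ and $\xi=-\lambda-\rho$, and then \eqref{SD}.
\end{proof}

\section{Weights on the walls}

In this section $G$ is finite dimensional and $\cB=G/B$. We use Saito's mixed Hodge modules \cite{Sa1,Sa2}, written as left $\mathcal D$-modules. The following is the case of integral parameters in \cite[Theorem 1.3]{DV}:

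\begin{quote}
If $\cM$ is a mixed Hodge module on a flag variety and $\eta+\rho$ is dominant, then $F_a\cM\otimes\cL_\eta$ has no higher cohomology, for every $a$.
\end{quote}

The same is then true of $\gr^F_a\cM\otimes\cL_\eta$. We shall apply this to the group $G\times G$.

\begin{prop}\label{wall}
Let $\xi=x(\mu)$, where $x\in W$ and $-\mu$ is dominant. Put $e=\max\{l(ux):u\le w\}$. Then $H^i(X(w),\cI_w\otimes\cL_\xi)=0$ for $i>e-l(x)$.
\end{prop}
\begin{proof}
Put $r=l(x)$ and $\mathfrak Z=G\times^BZ(x)$. Define $p,q:\mathfrak Z\to\cB$ by $p[g,z]=gB$ and $q[g,z]=g\pi(z)$. The boundary of $Z(x)$ gives a divisor $E\subset\mathfrak Z$ with normal crossings relative to $p$. The map $\sigma=(p,q)$ restricts to an affine embedding $j:O=\mathfrak Z\setminus E\to\cB\times\cB$. Let $p_1,p_2$ be the projections of $\cB\times\cB$, and put
\[
\mathcal A^k=\Omega^k_p(\log E)(-E),\qquad 0\le k\le r.
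\]

\step1 Let $\cN=j_!\cO_O$, a mixed Hodge module. Then
\begin{equation}\label{rel}
R^ip_{2*}(p_1^*\cI_w\otimes\gr^F_a\cN)=0\quad\text{for } i>0\text{ and all }a.
\end{equation}

Let $\cM$ be the intersection cohomology Hodge module of $X(w)$. Its lowest Hodge piece is $\pi_*K\otimes K_{\cB}^{-1}\simeq\cI_w\otimes\cL_\rho$ \cite{Sa3}. Let $\mathcal P$ be the mixed Hodge module obtained by pulling $\cM$ back along the smooth map $p:O\to\cB$ and applying $j_!$.

Let $g$ be a section of $G\to\cB$ over an open set $U$. The automorphism $(b,b')\mapsto(b,g(b)^{-1}b')$ of $U\times\cB$ takes the part of $O$ over $U$ to $U\times BxB/B$. It turns $\cN$ and $\mathcal P$ into external products $\cO_U\boxtimes\cN_0$ and $\cM|_U\boxtimes\cN_0$. Hence $\mathcal P=p_1^*\cM\otimes\cN$ with the product filtration, and $\gr^F\mathcal P=p_1^*\gr^F\cM\otimes\gr^F\cN$. In particular, $p_1^*(\cI_w\otimes\cL_\rho)\otimes\gr^F_a\cN$ is a direct summand of a graded piece of $\mathcal P$.

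Apply the quoted theorem with $\eta=(-\rho,m\rho)$. It shows that $p_1^*\cI_w\otimes\gr^F_a\cN\otimes p_2^*\cL_{m\rho}$ has no higher cohomology for $m\ge0$. Taking $m$ large gives \eqref{rel}.

\step2 For every line bundle $\cL$ on $\cB$,
\begin{equation}\label{terms}
H^i(\mathfrak Z,p^*\cI_w\otimes\mathcal A^k\otimes q^*\cL)=0\quad\text{for }i>r-k+e.
\end{equation}

Consider the $!$-extension of $\cO_O$ to $\mathfrak Z$. Its direct image under the proper map $\sigma$ is $\cN$. Its filtered de Rham complex relative to $p$ is quasi-isomorphic to $\mathcal A^\bullet[r]$, filtered by degree \cite[3.11]{Sa2}. Filtered de Rham complexes commute with proper direct images \cite[2.3.7]{Sa1}. These natural isomorphisms apply relative to the first factor $\cB$, over which everything is locally a product.

Therefore $R\sigma_*\mathcal A^k[r-k]$ is a graded piece of the de Rham complex of $\cN$ relative to $p_1$. That piece lies in degrees $\le0$. Its terms have the form $\gr^F_a\cN\otimes p_2^*\Omega^b_{\cB}$, and are flat over the first factor. By \eqref{rel} and the projection formula,
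\[
R^iq_*(p^*\cI_w\otimes\mathcal A^k)=0\quad\text{for }i>r-k.
\]
All these direct images are supported on $q(p^{-1}X(w))=\bigcup_{u\le w}X(ux)$, which has dimension $e$. The Leray spectral sequence gives \eqref{terms}.

\step3 On $X(x)$, the bundle $\cL_{-\mu}$ has a $B$-eigensection of weight $-\xi$ with no zero on the open cell. Hence $q^*\cL_\mu\simeq p^*\cL_\xi(-E')$, for an effective divisor $E'$ supported on $E$.

Consider the relative de Rham complex $\mathcal A^\bullet(-E')$ on a fibre of $p$, in the analytic topology. It is exact at the points of $E$: if $t$ is a local equation of a branch, the Lie derivative along $t\partial_t$ is both invertible and homotopic to zero. So it computes the compactly supported cohomology of $\C^r$, which is the trivial $B$-module $\C$ in degree $2r$. Thus $Rp_*\mathcal A^\bullet(-E')\simeq\cO_{\cB}[-2r]$.

Tensor with $p^*(\cI_w\otimes\cL_\xi)$. We find that $H^i(X(w),\cI_w\otimes\cL_\xi)$ is the hypercohomology in degree $i+2r$ of a complex whose $k$-th term is $p^*\cI_w\otimes\mathcal A^k\otimes q^*\cL_\mu$. By \eqref{terms}, it vanishes when $i+2r>r+e$.
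\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $-\phi(\xi)$ is dominant, take $x=\phi^{-1}$. Then $e-l(x)=l^-(w,\phi)$ by Lemma \ref{comb}. If $\phi(\xi)$ is dominant, take $x=\phi^{-1}w_0$. Then $e-l(x)=l(\phi)-\min_{u\le w}l(u\phi^{-1})=l^+(w,\phi)$. So Proposition \ref{main} holds without regularity, and the rest of Section 4 applies unchanged.
\end{proof}

\section{Surjectivity, cyclicity and non vanishing}

We return to an arbitrary symmetrizable $G$ and prove Theorem \ref{C}. We say that a statement holds for \emph{deep} $\lambda$ if it holds whenever all the numbers $\langle\phi(\lambda),\alpha\rangle$, with $\alpha$ simple, exceed a constant depending only on $w$ and $\phi$.

As usual, $H^i(G/B,\cL_\lambda)$ means $\varprojlim_vH^i(v,\lambda)$. When $\phi\cdot\lambda$ is dominant, the Borel-Weil-Bott theorem of Kumar and Mathieu \cite[Section 8.3]{Ku} identifies the $B$-module $\varinjlim_vH^{l(\phi)}(v,\lambda)^*$ with the restricted dual of $V(\phi\cdot\lambda)$.

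\begin{proof}[Proof of (1)]
Let $\phi\le u\le v$. Then $l^+(v,\phi)=l(\phi)$. Corollary \ref{ideal}, applied to $X(u)\subset X(v)$, shows that $H^{l(\phi)}(v,\lambda)\to H^{l(\phi)}(u,\lambda)$ is onto. Now pass to the limit along a cofinal chain in $W$ starting at $w$.
\end{proof}

\begin{proof}[Proof of (2)]
Put $t=l^+(w,\phi)$, $\tau=\tau^+(w,\phi)$ and $H=H^t(w,\lambda)$. For deep $\lambda$, both $\phi(\lambda)$ and $\phi(\lambda+\rho)$ are regular dominant, and $H\ne0$ by \cite[Theorem 5.8(1)]{K}. For a space $E$ with operators $f_\alpha$, write $\overline E=E/\sum_\alpha f_\alpha E$. This is right exact in $E$. We must prove that $\overline H\simeq\C_{\tau\cdot\lambda}$.

\step1 There is a finite set $\Sigma$, depending only on $w$ and $\phi$, such that the weights of $\overline H$ lie in $\tau(\lambda)+\Sigma$.

By Lemma \ref{filt} and Proposition \ref{main}, $H$ is filtered by quotients of the modules $H^t(X(u),\cI_u\otimes\cL_\lambda)$, where $u\le w$ and $l^+(u,\phi)=t$. For such $u$ we have $\tau^+(u,\phi)=\tau$. So it is enough to prove the claim for $H'=H^t(X(w),\cI_w\otimes\cL_\lambda)$.

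We use Case $(+)$ of Proposition \ref{main} with $\xi=\lambda$. Formula \eqref{shift} holds with $d=t$, so $H'\simeq\HH^0(S_m)$. Since $\HH^1(S_{m+1})=0$, this is a quotient of $\HH^0(C_m)$. By Lemmas \ref{verma} and \ref{comb}, only one summand of $C_m$ contributes, namely $\Delta=\Delta(\tau(\lambda)-\rho)$. By Corollary \ref{right}, $H'$ is filtered by quotients of the spaces $F_p\otimes\Delta$.

All these maps commute with each $f_\alpha$, and with $T$ up to the fixed character in \eqref{GR}. Indeed, $f_\alpha$ acts on $\Lambda^p\ub$ through the action of $B_\alpha$, and on any $\g$-module $M$. It therefore acts on the complex $\cC_w(M)$, naturally in $M$. Also, the isomorphism $\mathcal H^{-l(\phi)}(\cC_w(V(\mu)))\simeq\cL_\nu$ is $B_\alpha$-equivariant, because a $B_\alpha$-linearization of a line bundle on $Z$ is determined by its restriction to $T$.

Finally, $\overline{F_p\otimes\Delta}$ is spanned by the tensors of $F_p$ with the highest weight vector. The $F_p$ are finite dimensional and independent of $\lambda$. This proves the claim.

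\step2 We use induction on the length of $y=\tau\phi^{-1}$. If $y=1$, then $\phi\le w$. By (1) and the Borel-Weil-Bott theorem, $H$ is a quotient of $V(\phi\cdot\lambda)$, and we are done.

Otherwise, choose a simple $\alpha$ with $s_\alpha y<y$. Since $y$ is the least element in Lemma \ref{comb}, we have $s_\alpha\tau\not\le w$, and hence $s_\alpha w>w$. The proof of that Lemma gives $\tau^+(s_\alpha w,\phi)=s_\alpha\tau$ and $l^+(s_\alpha w,\phi)=t+1$. By Theorem \ref{A}(1), $H^{t+1}(w,\lambda)=0$. The Leray spectral sequence of \eqref{ind} therefore gives
\[
H^{t+1}(s_\alpha w,\lambda)\simeq H^1(P_\alpha/B,H),
\]
and this maps onto $H^1(P_\alpha/B,\overline H)$.

Write $\overline H=\bigoplus_k\C_{\eta_k}$. We have $\langle\tau(\lambda),\alpha\rangle=\langle\phi(\lambda),y^{-1}(\alpha)\rangle$ and $y^{-1}(\alpha)<0$. So for deep $\lambda$, Step (1) gives $\langle\eta_k,\alpha\rangle\le-2$ for all $k$. Then $H^1(P_\alpha/B,\C_{\eta_k})$ maps onto $\C_{s_\alpha\cdot\eta_k}$. Thus the $B$-module $H^{t+1}(s_\alpha w,\lambda)$ maps onto $\bigoplus_k\C_{s_\alpha\cdot\eta_k}$. By induction, it is generated by one vector of weight $s_\alpha\tau\cdot\lambda$. Hence there is only one $\eta_k$, and it equals $\tau\cdot\lambda$.
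\end{proof}

\begin{proof}[Proof of (3)]
Now put $t=l^-(w,\phi)$, $\tau=\tau^-(w,\phi)$ and $\xi=-\lambda-\rho$. By \eqref{SD}, we must show that $H^t(X(w),\cI_w\otimes\cL_\xi)\ne0$. Let $\mathcal G=\cI_w\otimes\cO_{X(\tau)}$, and let $\mathcal K$ be the kernel of the surjection $\cI_w\to\mathcal G$.

Choose a left resolution of $\mathcal K$ by finite sums of bundles $\cL_{-m\rho}$. For deep $\lambda$, the weight $-\phi(\xi-m\rho)$ is regular dominant for every $m$ occurring in the first $l(w)+1$ terms. Corollary \ref{ideal}, with the sign $-$ and $Y=\emptyset$, then gives $H^{t+1}(X(w),\mathcal K\otimes\cL_\xi)=0$. So it suffices to show that $H^t(X(\tau),\mathcal G\otimes\cL_\xi)\ne0$.

Since $\dim X(\tau)=t$, this space is dual to $H^0(X(\tau),\mathcal G'\otimes\cL_{\lambda+\rho})$, where $\mathcal G'=\mathcal Hom(\mathcal G,\omega_{X(\tau)})$. By Nakayama's lemma, $\mathcal G$ is supported on all of $X(\tau)$. Hence $\mathcal G'$ is nonzero and torsion free. Fix $m$ such that $\mathcal G'\otimes\cL_{m\rho}$ has a nonzero section.

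For deep $\lambda$, the weight $\phi(\lambda+\rho-m\rho)$ is regular dominant. As $R^+(\tau)\cap R^+(\phi)=\emptyset$, the bundle $\cL_{\lambda+\rho-m\rho}$ then has a nonzero section on $X(\tau)$ \cite[Proposition 4.1]{K}. The product of the two sections is nonzero.
\end{proof}

\section{Examples and remarks}

In this section $\alpha_i$, $s_i$ and $\omega_i$ denote the simple roots, the simple reflections and the fundamental weights.

\begin{example}
\emph{If one assumes only that $\phi\cdot\lambda$ is dominant, the upper bound can fail by any amount.} Take type $C_{2k}$ with $k\ge2$. The positive roots are $\epsilon_i\pm\epsilon_j$ for $i<j$, and $2\epsilon_i$. Here $\rho=(2k,\dots,2,1)$, and the last fundamental weight is $\omega=(1,\dots,1)$. Define $\lambda$ by
\[
\lambda+\rho=(2k,2k-2,\dots,2,-1,-3,\dots,-(2k-1)).
\]
Both $\lambda+\rho$ and $\lambda+\rho-\omega$ lie in $W\rho$. Let $\phi\cdot\lambda=0$. Subtracting $\omega$ changes the sign of the pairing with exactly $k$ positive roots. These are the roots $\epsilon_i+\epsilon_j$ at the pairs of entries $2a,-(2a-1)$, where the pairing goes from $1$ to $-1$.

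By Bott's theorem, the cohomology of $\cL_\lambda$ on $G/B$ lies exactly in degree $l(\phi)$, and that of $\cL_{\lambda-\omega}$ exactly in degree $l(\phi)+k$. The Schubert divisor $X(w)$, $w=w_0s_{2k}$, has ideal sheaf $\cL_{-\omega}$. Hence $H^{l(\phi)+k-1}(w,\lambda)\ne0$, whereas $l^+(w,\phi)\le l(\phi)$.
\end{example}

\begin{example}
\emph{The lower bound needs the shift by $\rho$.} In type $A_2$, take $w=w_0$ and $\lambda=-3\omega_1+2\omega_2$. Then $\phi(\lambda)$ is regular dominant for an element $\phi$ of length $2$, so $l(w)-l^-(w,\phi)=2$. But $H^1(w,\lambda)\ne0$ by Bott's theorem.
\end{example}

\begin{example}
\emph{Theorem \ref{C}(3) needs some distance from the walls.} In type $B_2$ with $\langle\alpha_2,\alpha_1\rangle=-2$, take $w=s_1s_2$ and $\lambda=\omega_1-a\omega_2$ with $a$ large. Both $\phi(\lambda)$ and $\phi(\lambda+\rho)$ are regular dominant for $\phi=w_0s_1$, and $l(w)-l^-(w,\phi)=1$. We have $H^0(s_2,\lambda)=0$. The weights $\lambda+k\alpha_2$, $1\le k<a$, of $H^1(s_2,\lambda)$ all pair negatively with $\alpha_1$. Hence $H^1(w,\lambda)=0$.
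\end{example}

\begin{example}
\emph{The intermediate degrees are not determined by the chamber.} In type $A_3$, take $w=s_1s_3s_2$, $\phi=s_1s_3$ and $\lambda=a(-\omega_1+3\omega_2-\omega_3)$ with $a$ large. Then $\phi(\lambda)=a\rho$. Pushing forward to $Z(s_1s_3)=\mathbb P^1\times\mathbb P^1$ gives
\[
H^i(w,\lambda)\simeq\bigoplus_{k=0}^{3a}H^i(\mathbb P^1\times\mathbb P^1,\cO(k-a,k-a)).
\]
This is nonzero for $i=0,2$ and zero for $i=1$. The weight $\lambda+2\omega_1$ lies in the same chamber, but it produces the summand $\cO(0,-2)$, so its $H^1$ is nonzero.
\end{example}

\begin{remark}
We have not proved Theorem \ref{B} for infinite dimensional $G$. The argument of Section 4 needs regular weights, and the theorem quoted in Section 5 concerns finite dimensional flag varieties. We have also not made the constant $N(w,\phi)$ explicit.
\end{remark}

\end{document}
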